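\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\herm}[2]{\langle#1,#2\rangle}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\dK}{d_{\mathcal{H}}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The least CR-invariant energy of Legendrian links]{The least CR-invariant energy of Legendrian links\\ in the Heisenberg group}
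\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimum of the CR-invariant energy of Matsumoto and O'Hara over all non-split Legendrian links with at least two components in the Heisenberg group.
We show that two closed Legendrian curves which cannot be separated by a sphere have cross energy at least $2\pi\varpi$, where $\varpi=2.622\ldots$ is the lemniscate constant.
Up to the action of $\PU(2,1)$, equality holds for exactly one pair, a Hopf link made of two $\mathbb{R}$-circles.
This is the CR analog of the Freedman--He--Wang conjecture, which was proved in Euclidean space by Agol, Marques, and Neves.
The proof combines a convexity property of the visual length on the complex hyperbolic plane with a symmetrization inequality for the Kor\'anyi kernel.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of a knot energy, in the sense of O'Hara \cite{OHara}, is to single out a best shape for a knot or link.
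Freedman, He, and Wang \cite{FHW} discovered the M\"obius invariance of the $r^{-2}$-energy in $\mathbb{R}^3$, and they conjectured that the interaction between the two components of a non-split link is least for the standard Hopf link, where it equals $2\pi^2$.
He \cite{He} showed that a minimizer is isotopic to the Hopf link.
The conjecture was finally proved by Agol, Marques, and Neves \cite{AMN}, by means of the min-max theory developed for the Willmore conjecture.
A recent refinement for critical links is due to Li and Li \cite{LiLi}.

Matsumoto and O'Hara \cite{MO} have carried the energy over to Legendrian knots in the Heisenberg group $\Heis$.
They replaced the Euclidean distance by the Kor\'anyi distance $\dK$, obtained an energy invariant under the CR automorphism group $\PU(2,1)$, and showed that its absolute minimizers are the $\mathbb{R}$-circles.
This leaves the question of what the best shape is when the topology is nontrivial.

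In this paper we answer the question for links.
We prove that any two closed Legendrian curves $K_1$, $K_2$ that cannot be separated by a sphere satisfy
\[
\iint_{K_1\times K_2}\frac{dp\,dq}{\dK(p,q)^2}\ \geq\ 2\pi\varpi=16.47\ldots,
\qquad
\varpi=2\int_0^1\frac{dr}{\sqrt{1-r^4}},
\]
and that the extremal pair is unique up to $\PU(2,1)$ (Theorem \ref{thm:main}).
It consists of a horizontal line and the Legendrian lift of a lemniscate of Bernoulli.
No assumption is made on the linking number or on the Legendrian types of the components.
We deduce that the same link is the unique minimizer of the full energy among non-split Legendrian links with any number $k\geq2$ of components (Theorem \ref{thm:links}).

The Euclidean theorem does not give such a bound.
On the sphere $S^3\subset\mathbb{C}^2$, the CR kernel is $1/(2\abs{1-\herm{x}{y}})$, which is \emph{smaller} than the Euclidean kernel $1/(2\Re(1-\herm{x}{y}))$, and indeed $2\pi\varpi<2\pi^2$.
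There is also a structural difference.
The components of the Euclidean minimizer are at constant distance from each other.
In the CR setting they are not, which is why an elliptic integral appears, and a direct use of Jensen's inequality cannot be sharp.

Our argument has a topological half and an analytic half, and uses no minimal surfaces.
In the first, we consider the length of each curve as seen from a point of the complex hyperbolic plane.
This function goes back to the conformal volume of Li and Yau \cite{LiYau} and the visual volume of Gromov \cite{Gromov}; its CR version was introduced by Bernstein and Bhattacharya \cite{BB}.
We show that its low superlevel sets are convex, and use this to find a viewpoint from which both curves are long and their centroids are aligned.
In the second half, we average the kernel over half-period shifts of the two curves and apply Fourier estimates of Wirtinger type.
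Such estimates were used for the Euclidean energy of a single knot by Abrams, Cantarella, Fu, Ghomi, and Howard \cite{ACFGH}.

The sections are arranged as follows.
We fix conventions and state the main theorem in \S\ref{sec:cross}.
The visual length is studied in \S\ref{sec:visual}, and the viewpoint is found in \S\ref{sec:aligned}.
The analytic estimates are collected in \S\ref{sec:estimates} and put together in \S\ref{sec:proof}.
The last section treats links with more components.

\section{The cross energy of Legendrian curves}
\label{sec:cross}

We follow the conventions of \cite{MO}; see Goldman \cite{Goldman} for complex hyperbolic geometry.
The Heisenberg group is $\Heis=\mathbb{C}\times\mathbb{R}$, with the product
$(z,u)\cdot(z',u')=(z+z',u+u'-\frac12\Im(z\bar z'))$
and the contact form $\theta=du+\frac12\Im(z\,d\bar z)$.
The length element $dp$ of a Legendrian path is that of its projection to $\mathbb{C}$.
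For $p=(z,u)$ and $q=(z',u')$, the Kor\'anyi distance is given by
\begin{equation}
\label{eq:rho}
\dK(p,q)^2=\abs{\rho(p,q)},\qquad
\rho(p,q)=\abs{z}^2+\abs{z'}^2-2z\bar z'-4i(u'-u).
\end{equation}
The \emph{cross energy} of two disjoint Legendrian curves is
\[
E(K_1,K_2)=\iint_{K_1\times K_2}\frac{dp\,dq}{\dK(p,q)^2}.
\]

It is more convenient to work on the unit sphere $S^3\subset\mathbb{C}^2$.
We write $\herm{x}{y}=x_1\bar y_1+x_2\bar y_2$, and $x\cdot y=\Re\herm{x}{y}$ for the inner product of $\mathbb{C}^2=\mathbb{R}^4$.
The Cayley transform
\[
z=\frac{x_1}{i(x_2-1)},\qquad -4u+i\abs{z}^2=\frac{x_2+1}{i(x_2-1)}
\]
identifies $S^3$ with $\Heis\cup\{\infty\}$, and the Legendrian condition becomes $\herm{x'}{x}=0$.
If $p$, $q$ correspond to $x$, $y$, substitution in \eqref{eq:rho} gives
\[
\dK(p,q)^2=\frac{2\abs{1-\herm{x}{y}}}{\abs{1-x_2}\abs{1-y_2}}.
\]
Along a smooth Legendrian path, $\dK$ is infinitesimally the length \cite[Lemma 1.1]{MO}, while
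\begin{equation}
\label{eq:infinitesimal}
2\abs{1-\herm{x(s)}{x(s+h)}}=\abs{x'(s)}^2h^2+O(h^3).
\end{equation}
Hence $dp=\abs{dx}/\abs{1-x_2}$ on horizontal vectors, and
\begin{equation}
\label{eq:sphere-energy}
E(K_1,K_2)=\frac12\iint_{K_1\times K_2}\frac{\abs{dx}\,\abs{dy}}{\abs{1-\herm{x}{y}}}.
\end{equation}

The group $\PU(2,1)$ of \emph{M\"obius transformations} acts transitively on the unit ball $B\subset\mathbb{C}^2$, by isometries of the complex hyperbolic metric.
The geodesics through $0$ are the diameters.
If $T\in\PU(2,1)$ sends $b\in B$ to $0$, then \cite[Theorem 2.2.5]{Rudin}
\[
1-\herm{Tx}{Ty}=\frac{(1-\abs{b}^2)(1-\herm{x}{y})}{(1-\herm{x}{b})(1-\herm{b}{y})}.
\]
By \eqref{eq:infinitesimal}, it follows that on horizontal vectors
\begin{equation}
\label{eq:stretch}
\abs{d(Tx)}=\frac{\sqrt{1-\abs{b}^2}}{\abs{1-\herm{x}{b}}}\,\abs{dx}.
\end{equation}
In particular, the cross energy is M\"obius invariant.

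From now on, a \emph{closed Legendrian curve} is a nonconstant Lipschitz map $x\colon\mathbb{R}/2\pi\mathbb{Z}\to S^3$ with $\herm{x'}{x}=0$ almost everywhere.
Self-intersections are allowed, and integrals count multiplicity.
A \emph{pair} consists of two such curves with disjoint images.
It is \emph{split} if a smoothly embedded $2$-sphere separates one curve from the other.

The \emph{standard pair} is the Hopf link formed by the $\mathbb{R}$-circles
\[
x(s)=(\cos s,\sin s),\qquad y(t)=i(\cos t,\sin t).
\]
In $\Heis$, the first is a horizontal line, and the second projects to the lemniscate $z=\cos t/(i\sin t-1)$.
Since $\herm{x}{y}=-i\cos(s-t)$, its cross energy is $2\pi^2G=2\pi\varpi$, where
\[
G=\frac1{2\pi}\int_0^{2\pi}\frac{ds}{\sqrt{1+\cos^2s}}=\frac{\varpi}{\pi}=0.8346268\ldots
\]
is Gauss's constant.
Our main result is the following.

\begin{thm}
\label{thm:main}
Every non-split pair of closed Legendrian curves satisfies
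\[
E(K_1,K_2)\geq2\pi\varpi.
\]
Equality holds if and only if a M\"obius transformation takes the pair to the standard pair, with each circle traversed once.
\end{thm}

\begin{rem}
The Euclidean cross energy can be read as the length of one curve in a conformal metric generated by the other \cite{FHW,He}.
Here this metric has a special property.
For a Legendrian knot $K\subset\Heis$, put $W(q)=\int_K\dK(p,q)^{-2}dp$.
As $\dK^{-2}$ is a multiple of the fundamental solution of the sub-Laplacian \cite{Folland}, the contact form $W^2\theta$ has vanishing Webster scalar curvature off $K$.
Its horizontal length element is $W\,dq$.
Theorem \ref{thm:main} thus contains a sharp systolic inequality for these scalar-flat structures: a Legendrian loop that is not contractible in $S^3\setminus K$ has length at least $2\pi\varpi$, and equality forces $K$ to be an $\mathbb{R}$-circle.
\end{rem}

\section{The visual length}
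\label{sec:visual}

Closed curves will always be parametrized with constant speed.
We write $\av f$ for the mean of a function over the parameter circle or the parameter torus, and $\norm{f}^2=\av\abs{f}^2$.

Let $K$ be a closed Legendrian curve, parametrized by $x$.
Its \emph{speed}, \emph{centroid}, and \emph{deficit} are
\[
\ell=\abs{x'},\qquad c=\av x,\qquad D=\ell^2-1+\abs{c}^2.
\]
Write $x=c+\sum_{k\geq1}x^{(k)}$, where $x^{(k)}$ is a combination of $\cos ks$ and $\sin ks$.
Since $\norm{x}=1$ and $\norm{x'}=\ell$, Parseval's identity gives
\begin{equation}
\label{eq:deficit}
D=\sum_{k\geq2}(k^2-1)\norm{x^{(k)}}^2\geq0.
\end{equation}
The vectors $x$ and $x'/\ell$ are orthonormal. Hence, for any $v\in\mathbb{R}^4$ with $\abs{v}\leq1$,
\begin{equation}
\label{eq:bessel}
\ell^2f^2+(f')^2\leq\ell^2\quad\text{almost everywhere},\qquad\text{where }f=x\cdot v.
\end{equation}

\begin{dfn}
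The \emph{visual length} of $K$ is the smooth function on $B$ given by
\[
\ell_K(b)=\frac1{2\pi}\int_K\frac{\sqrt{1-\abs{b}^2}}{\abs{1-\herm{x}{b}}}\,\abs{dx}.
\]
\end{dfn}

By \eqref{eq:stretch}, $\ell_K(b)$ is the speed of $T(K)$ for any $T\in\PU(2,1)$ with $T(b)=0$.
Thus $\ell_{T(K)}\circ T=\ell_K$ for every $T$.
Also, $\ell_K(b)\to0$ as $b$ tends to a point of $S^3\setminus K$.
From $\abs{1-w}^{-1}=1+\Re w+(\Re w)^2-\frac12(\Im w)^2+O(\abs{w}^3)$ we obtain
\begin{equation}
\label{eq:taylor}
\frac{\ell_K(b)}{\ell}=1+c\cdot b+\norm{x\cdot b}^2-\frac12\norm{\Im\herm{x}{b}}^2-\frac12\abs{b}^2+O(\abs{b}^3).
\end{equation}
In particular, the centroid is the gradient of $\log\ell_K$ at the origin.

\begin{lem}
\label{lem:convex}
(1) If $\ell_K(b)<1$, then $d\ell_K\neq0$ at $b$.
Moreover, along any geodesic tangent to the level set at $b$, the function $\ell_K$ has a strict local maximum at $b$.

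(2) For $0<h\leq1$, the set $\{\ell_K\geq h\}$ is geodesically convex.
It contains every geodesic ray from one of its points to a point of $K$.
\end{lem}

\begin{proof}
(1) We may assume that $b=0$, so that $\ell<1$.
Then $c\neq0$ by \eqref{eq:deficit}.
Let $v$ be a unit vector with $c\cdot v=0$.
The function $f=x\cdot v$ has mean zero, so $\norm{f}\leq\norm{f'}$.
By \eqref{eq:bessel}, $\norm{f}^2\leq\ell^2/(1+\ell^2)<1/2$.
The quadratic term of \eqref{eq:taylor} is therefore negative in the direction $v$.

(2) By (1), $\ell_K$ cannot have a local minimum of value less than $1$ in the interior of a geodesic segment.
This proves convexity.

Let $y\in K$, and let $\Lambda$ be the geodesic joining $y$ to another point of $K$.
If a point of $\Lambda$ is moved to $0$, then $K$ passes through two antipodal points and has length at least $2\pi$.
Hence $\ell_K\geq1$ on $\Lambda$.
Now let $\ell_K(b)\geq h$.
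The segments from $b$ to the points of $\Lambda$ lie in the closed convex set $\{\ell_K\geq h\}$, and the ray from $b$ to $y$ is a limit of such segments.
\end{proof}

\section{Aligned position for non-split pairs}
\label{sec:aligned}

For a pair $(K_1,K_2)$, let $\ell_i$, $c_i$, $D_i$ be the speed, centroid, and deficit of $K_i$, and put $a_i=\abs{c_i}$.
We fix the constant
\[
\tau=0.0225.
\]
Its value plays no role until \S\ref{sec:proof}.

\begin{dfn}
A pair is \emph{aligned} if the following conditions hold, possibly after exchanging the two curves:
\begin{enumerate}
\item $\ell_1^2\geq1-\tau$ and $\ell_2^2\geq1-\tau$;
\item $c_1=a_1e$ and $c_2=a_2e$ for a unit vector $e$, and $a_1\leq a_2$;
\item either $a_1=a_2$ or $\ell_1^2=1-\tau$.
\end{enumerate}
\end{dfn}

The next proposition is the only place where the non-splitting hypothesis of Theorem \ref{thm:main} is used.

\begin{prop}
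\label{prop:aligned}
Every non-split pair is taken to an aligned pair by some M\"obius transformation.
\end{prop}

We first show that both curves can be made long at the same time.

\begin{lem}
\label{lem:long}
If $(K_1,K_2)$ is non-split, then $\ell_{K_1}\geq1$ and $\ell_{K_2}\geq1$ at some point of $B$.
\end{lem}

\begin{proof}
The function $\min(\ell_{K_1},\ell_{K_2})$ tends to $0$ at $S^3$, so it attains a maximum $h$.
We may assume that it does so at $0$.
Suppose that $h<1$.
Neither visual length has a critical point with value $h$, by Lemma \ref{lem:convex} (1).
It follows that $\ell_1=\ell_2=h$ and that $c_1$, $c_2$ are nonzero and point in opposite directions.

For $y\in K_i$, Lemma \ref{lem:convex} (2) gives $\ell_{K_i}(ry)\geq h$ for $0\leq r<1$.
Hence $c_i\cdot y\geq0$, and equality is excluded by Lemma \ref{lem:convex} (1).
The great sphere orthogonal to $c_1$ then separates $K_1$ from $K_2$, a contradiction.
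\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aligned}]
By Lemma \ref{lem:long}, we may assume that $\ell_1,\ell_2\geq1$.
Put $h=\sqrt{1-\tau}$ and
\[
\Omega=\{\ell_{K_1}\geq h\}\cap\{\ell_{K_2}\geq h\},\qquad
\Sigma_i=\Omega\cap\{\ell_{K_i}=h\},\qquad
\alpha_i=d\log\ell_{K_i}.
\]
The set $\Omega$ is compact and star-shaped with respect to $0$, and hence contractible.
Call $b\in\Omega$ \emph{special} if, for some ordering $(i,j)$ of the indices, $\alpha_j=\mu\alpha_i$ at $b$, where either $\mu=1$, or $\mu>1$ and $b\in\Sigma_i$.
By \eqref{eq:taylor}, moving a special point to $0$ produces an aligned pair.
We assume that there is no special point and prove that the pair is split.

We begin by describing $\Sigma_1$.
Wherever $\ell_{K_i}=h$, the radial derivative of $\ell_{K_i}$ is negative.
Otherwise, by Lemma \ref{lem:convex} (1), we would have $\ell_{K_i}<h$ at slightly smaller radii, contradicting convexity.
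Consequently, for $y\in S^3\setminus K_i$ there is exactly one $r_i(y)\in(0,1)$ with $\ell_{K_i}(r_i(y)y)=h$, and $r_i$ is smooth.
On the radii ending on $K_i$ we have $\ell_{K_i}\geq1>h$, so $r_i$ extends continuously to $S^3$ with value $1$ on $K_i$.
Radial projection is a homeomorphism from $\Sigma_1$ to
\[
N=\{y\in S^3\mid r_1(y)\leq r_2(y)\}.
\]
The set $N$ contains $K_2$ in its interior and is disjoint from $K_1$.

Suppose that $r_1=r_2$ and $dr_1=dr_2$ at some $y$.
At the corresponding point of $\Sigma_1\cap\Sigma_2$, the covectors $\alpha_1$ and $\alpha_2$ are proportional.
Both are negative on the radial vector, so the factor is positive and the point is special.
Since this has been excluded, $N$ is a compact $3$-manifold with smooth boundary.

Next we construct a smooth vector field $V$ near $\Omega$ such that
\begin{equation}
\label{eq:field}
(\alpha_2-\alpha_1)(V)>0\ \text{on }\Omega,\qquad
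-\alpha_1(V)>0\ \text{on }\Sigma_1,\qquad
\alpha_2(V)>0\ \text{on }\Sigma_2.
\end{equation}
At a given point $b$, a vector with these properties exists unless $0$ lies in the convex hull of the covectors involved.
In that case
\[
(w_0+w_2)\alpha_2=(w_0+w_1)\alpha_1,
\]
where $w_0,w_1,w_2\geq0$ are not all zero, and $w_i=0$ if $b\notin\Sigma_i$ ($i=1,2$).
If $w_1=w_2$, then $\alpha_1=\alpha_2$.
If $w_1>w_2$, then $b\in\Sigma_1$, so $\alpha_1\neq0$ and $\alpha_2=\mu\alpha_1$ with $\mu>1$.
The case $w_2>w_1$ is symmetric.
In each case $b$ would be special.
So \eqref{eq:field} can be satisfied at every point.
The conditions are open and convex and the $\Sigma_i$ are closed, so a partition of unity yields $V$.

A trajectory of $V$ that starts in $\Omega$ stays there until it meets $\Sigma_1$, because $V$ points inward along $\Sigma_2\setminus\Sigma_1$.
It does meet $\Sigma_1$, because the bounded function $\log(\ell_{K_2}/\ell_{K_1})$ increases at a rate bounded away from zero.
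At that moment $\ell_{K_1}$ has negative derivative, so the time of arrival depends continuously on the starting point.
The flow therefore gives a deformation retraction of $\Omega$ onto $\Sigma_1$.

We conclude that $N$ is contractible.
By Lefschetz duality, the closed surface $\partial N$ has the homology of $S^2$, and so it is a $2$-sphere.
It separates $K_1$ from $K_2$.
\end{proof}

\section{Fourier estimates and symmetrization}
\label{sec:estimates}

We first consider a single closed Legendrian curve $x$, with $a=\abs{c}$.
The Hermitian matrix $M=\av(xx^*)$ is nonnegative and has trace $1$.
Write its eigenvalues as $(1\pm\nu)/2$, where $0\leq\nu\leq1$.
Let $C$ be the real quadratic form
\[
C(v)=\norm{x^{(1)}\cdot v}^2,\qquad v\in\mathbb{R}^4,
\]
which has rank at most $2$.

\begin{lem}
\label{lem:fourier}
(1) We have $\nu\leq(a^2+D)/(1+\ell^2)$.

(2) The two largest eigenvalues of $C$ are at least $\frac12-\frac34a^2-\frac7{12}D$.

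(3) We have $C(c)\leq D^2/8$.
\end{lem}

\begin{proof}
(1) By the Legendrian condition, $x$ and $x'/\ell$ form a unitary basis of $\mathbb{C}^2$.
Thus $\ell^2xx^*+x'x'^*=\ell^2I$.
Averaging this identity gives
\[
(1+\ell^2)M=\ell^2I+cc^*-\sum_{k\geq2}(k^2-1)\av(x^{(k)}x^{(k)*}).
\]
The difference of the two eigenvalues is a seminorm on Hermitian $2\times2$ matrices.
It vanishes on $I$ and is at most the trace on nonnegative matrices.
The claim follows from \eqref{eq:deficit}.

(2) For a unit vector $v$, averaging \eqref{eq:bessel} gives
\[
C(v)\leq\frac{\ell^2}{1+\ell^2}\leq\frac12+\frac{\ell^2-1}{4}=\frac12+\frac{D-a^2}4.
\]
On the other hand, $\tr C=\norm{x^{(1)}}^2\geq1-a^2-D/3$ by \eqref{eq:deficit}.
Since $C$ has rank at most $2$, its second eigenvalue is at least the difference of these two bounds.

(3) Write $x=\sum_{k\in\mathbb{Z}}\hat x_ke^{iks}$ with $\hat x_k\in\mathbb{R}^4\otimes\mathbb{C}$, and extend the real inner product bilinearly.
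Then $\hat x_0=c$ and $\norm{x^{(k)}}^2=2\abs{\hat x_k}^2=2\abs{\hat x_{-k}}^2$.
The constant functions $x\cdot x$ and $x'\cdot x'$ have no term in $e^{is}$, which means that
\[
\sum_{k\geq0}\hat x_{k+1}\cdot\hat x_{-k}=0,\qquad
\sum_{k\geq1}k(k+1)\,\hat x_{k+1}\cdot\hat x_{-k}=0.
\]
Eliminating the term with $k=1$, we find
\[
\hat x_1\cdot c=\frac12\sum_{k\geq2}(k-1)(k+2)\,\hat x_{k+1}\cdot\hat x_{-k}.
\]
Since $(k-1)^2(k+2)^2\leq(k^2-1)((k+1)^2-1)$, the Cauchy--Schwarz inequality gives
$\abs{\hat x_1\cdot c}\leq\frac12\sum_{k\geq2}(k^2-1)\abs{\hat x_k}^2=D/4$.
Hence $C(c)=2\abs{\hat x_1\cdot c}^2\leq D^2/8$.
\end{proof}

Now let $x(s)$, $y(t)$ be a pair, and let $M_i$, $\nu_i$, $C_i$ be the above quantities for the two curves.
We decompose
\[
x=P+p,\qquad P(s)=\frac{x(s)-x(s+\pi)}2,\qquad p(s)=\frac{x(s)+x(s+\pi)}2,
\]
and likewise $y=Q+q$.
Then $P\cdot p=0$ and $\abs{P}^2+\abs{p}^2=1$.
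As $p$ consists of the even harmonics of $x$, \eqref{eq:deficit} gives
\begin{equation}
\label{eq:even}
\norm{p}^2-a_1^2=\norm{p-c_1}^2\leq\frac{D_1}3,\qquad
\norm{q}^2-a_2^2=\norm{q-c_2}^2\leq\frac{D_2}3.
\end{equation}
On the parameter torus we define
\[
z=\xi+i\eta=\herm{P}{Q},\quad z_1=\herm{P}{q},\quad z_2=\herm{p}{Q},\quad z_3=\herm{p}{q},\quad m=\abs{p}\abs{q},
\]
and
\begin{equation}
\label{eq:AZ}
A=\abs{1-z_3}^2+\abs{z}^2+\abs{z_1}^2+\abs{z_2}^2,\qquad
Z=A-\tfrac32\left(\abs{\xi}-\tfrac32m\right)_+^2,
\end{equation}
where $r_+=\max(r,0)$.
The following symmetrization inequality is an equality for the standard pair.

\begin{prop}
\label{prop:symmetrization}
We have $Z>0$, $\av A=\av\abs{1-\herm{x}{y}}^2$, and
\[
E(K_1,K_2)\geq2\pi^2\ell_1\ell_2\av Z^{-1/2}.
\]
\end{prop}

\begin{proof}
At the four points obtained from $(s,t)$ by shifting either variable by $0$ or $\pi$, the function $1-\herm{x}{y}$ takes the nonzero values
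\[
(1-z_3-z)\pm(z_1+z_2),\qquad(1-z_3+z)\pm(z_1-z_2).
\]
The mean of the squared modulus is $A+A'$ over the first two values and $A-A'$ over the last two, where
\[
A'=-2\xi+2\Re(z\bar z_3+z_1\bar z_2).
\]
In particular $\abs{A'}<A$, and $A$ is the mean of $\abs{1-\herm{x}{y}}^2$ over the four points.
This proves the formula for $\av A$.
Since $\abs{1-\herm{x}{y}}^2\leq2-2x\cdot y$, it also gives $A\leq2-2p\cdot q\leq2(1+m)$.

By convexity, the mean of $\abs{1-\herm{x}{y}}^{-1}$ over the four points is at least
\begin{equation}
\label{eq:two-point}
\frac{(A+A')^{-1/2}+(A-A')^{-1/2}}2\geq\left(A-\frac{3A'^2}{4A}\right)^{-1/2}.
\end{equation}
To check this inequality, put $w=1-A'^2/A^2$.
The square of the left-hand side is $(w^{-1}+w^{-1/2})/(2A)\geq w^{-3/4}/A$, and $w^{3/4}\leq1-\frac34(1-w)$.

Consider the Hermitian matrices $U_1=Pp^*+pP^*$ and $U_2=Qq^*+qQ^*$.
Then $A'+2\xi=\tr(U_1U_2)$.
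As $\herm{P}{p}$ is purely imaginary,
\[
\tr U_1^2=2\abs{P}^2\abs{p}^2+2\Re\bigl(\herm{P}{p}^2\bigr)\leq2\abs{p}^2,
\]
and similarly $\tr U_2^2\leq2\abs{q}^2$.
Hence $\abs{A'+2\xi}\leq2m$.
Using $(1+m)^{-1/2}\geq1-m/2$ and $\abs{\xi}\leq1$, we get
\[
\frac{A'^2}{A}\geq\frac{2(\abs{\xi}-m)_+^2}{1+m}\geq2\left(\abs{\xi}-\tfrac32m\right)_+^2.
\]
Therefore $Z\geq A-3A'^2/(4A)>0$, and the right-hand side of \eqref{eq:two-point} is at least $Z^{-1/2}$.
It remains to integrate and use \eqref{eq:sphere-energy}.
\end{proof}

The constant $G$ enters through the imaginary part $\eta$.

\begin{lem}
\label{lem:eta}
We have $\av(1+\eta^2)^{-1/2}\geq G-0.064\,D_1$.
\end{lem}

\begin{proof}
Fix $t$ and put $f(s)=x(s)\cdot iQ(t)$, so that $\eta=(f(s)-f(s+\pi))/2$.
By \eqref{eq:bessel} and the concavity of $r\mapsto\sqrt{1-r^2}$, we have $\abs{\partial_s\eta}\leq\ell_1\sqrt{1-\eta^2}$.
Thus $\arcsin\eta$ is $L$-Lipschitz in $s$, where $L=\max(\ell_1,1)$.
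It changes sign under $s\mapsto s+\pi$, so it vanishes on some set $s_0+\pi\mathbb{Z}$, and
\[
\abs{\arcsin\eta}\leq\min\bigl(L\dist(s,s_0+\pi\mathbb{Z}),\pi/2\bigr).
\]
The mean of $(1+\eta^2)^{-1/2}$ over $s$ is therefore at least
\[
\frac GL+\left(1-\frac1L\right)\frac1{\sqrt2}=G-\left(G-\frac1{\sqrt2}\right)\left(1-\frac1L\right).
\]
Finally, $G-1/\sqrt2<0.128$ and $1-1/L\leq(L^2-1)/2\leq D_1/2$.
\end{proof}

The real part $\xi$ vanishes for the standard pair.
The next lemma shows that it cannot be small if the centroids are parallel and large compared with the deficits.

\begin{lem}
\label{lem:xi}
Suppose that $c_i=a_ie$ with $\abs{e}=1$ and $a_i>0$, and that
\[
\lambda\leq\frac12-\frac34a_i^2-\frac7{12}D_i,\qquad\beta\geq\frac{D_i^2}{8a_i^2}\qquad(i=1,2).
\]
Then $\norm{\xi}\geq\lambda-2\beta$.
\end{lem}

\begin{proof}
We may assume that $\lambda>2\beta$.
By Lemma \ref{lem:fourier} (2), $C_i\geq\lambda\Pi_i$, where $\Pi_i$ is the orthogonal projection onto a $2$-plane in $\mathbb{R}^4$.
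Keeping only the first harmonics of $P$ and $Q$, we obtain
\[
\norm{\xi}^2\geq\norm{x^{(1)}\cdot y^{(1)}}^2=\tr(C_1C_2)\geq\lambda^2\tr(\Pi_1\Pi_2)=\lambda^2\tr\bigl((I-\Pi_1)(I-\Pi_2)\bigr).
\]
Write $\beta/\lambda=\sin^2\phi$ with $0\leq\phi<\pi/4$.
Lemma \ref{lem:fourier} (3) gives $C_i(e)\leq\beta$, so $\abs{\Pi_ie}\leq\sin\phi$.
Hence the kernel of $\Pi_i$ contains a unit vector $v_i$ making an angle at most $\phi$ with $e$.
The last trace is at least $(v_1\cdot v_2)^2\geq\cos^22\phi$, and $\lambda\cos2\phi=\lambda-2\beta$.
\end{proof}

\section{The standard pair as the least-energy pair}
\label{sec:proof}

In this section we prove Theorem \ref{thm:main}.
In view of Proposition \ref{prop:aligned}, it suffices to establish the following.

\begin{prop}
\label{prop:analytic}
An aligned pair with $E(K_1,K_2)\leq2\pi^2G$ is the image of the standard pair under a unitary transformation, with each circle traversed once.
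\end{prop}

We use Proposition \ref{prop:symmetrization} twice.
The first use, through Jensen's inequality, is not sharp, but it confines the curves to a neighborhood of two great circles.
The second is sharp in that neighborhood.
The only numerical input is $0.834626<G<0.834627$.

\begin{lem}
\label{lem:coarse}
Under the assumptions of Proposition \ref{prop:analytic}, put $S=D_1+D_2$.
Then the two centroids coincide, their common norm $a$ satisfies $a^2\leq S/20$, and $S\leq0.064$.
\end{lem}

\begin{proof}
Number the curves as in the definition of an aligned pair, and set
\begin{gather*}
\varepsilon_i=\ell_i^2-(1-\tau)\geq0,\qquad\varepsilon=\varepsilon_1+\varepsilon_2,\qquad\sigma=a_1a_2,\\
\delta=\varepsilon+1.42\,\sigma,\qquad\Theta=\norm{\xi}-\tfrac32\norm{m}.
\end{gather*}
Note that $D_i=\varepsilon_i+a_i^2-\tau$.
If $\varepsilon_1=0$, then $D_1\geq0$ gives $a_1^2\geq\tau$.
So one of the following holds:
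\[
\text{(i)}\ \ \tau\leq a_1^2\leq a_2^2,\qquad\qquad\text{(ii)}\ \ a_1^2=a_2^2<\tau.
\]

We first bound $\Theta$ from above.
We have
\[
\av A=1-2c_1\cdot c_2+\tr(M_1M_2)\leq\tfrac32-2\sigma+\tfrac12\nu_1\nu_2,
\]
and $\norm{(\abs{\xi}-\frac32m)_+}\geq\Theta_+$ by the triangle inequality.
Proposition \ref{prop:symmetrization} and Jensen's inequality give
\[
(1-\tau)^2+(1-\tau)\varepsilon\leq\ell_1^2\ell_2^2\leq G^2\av Z
\leq G^2\left(\tfrac32-2\sigma+\tfrac12\nu_1\nu_2-\tfrac32\Theta_+^2\right).
\]
Here $\frac32G^2-(1-\tau)^2<0.0894$, $2G^2>1.42(1-\tau)$, and $\frac23<G^2<0.7$.
Thus
\begin{equation}
\label{eq:budget}
0.9775\,\delta+\Theta_+^2\leq0.0894+0.35\,\nu_1\nu_2.
\end{equation}
By Lemma \ref{lem:fourier} (1),
\[
\nu_i\leq\frac{2a_i^2+\varepsilon_i}{2-\tau}\leq1.012\left(a_i^2+\frac{\varepsilon_i}2\right).
\]
Since $a_1^2\leq\sigma$, we have $\nu_1\leq0.713\,\delta$.
Together with $\nu_2\leq1$ and \eqref{eq:budget}, this gives $\delta\leq0.123$, and hence $\sigma\leq4\tau$.

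It follows that, for every $\kappa>0$,
\begin{equation}
\label{eq:product}
(a_1^2+\kappa\varepsilon_1)(a_2^2+\kappa\varepsilon_2)\leq(\sigma+2\kappa\varepsilon)^2.
\end{equation}
Indeed, by the inequality of arithmetic and geometric means, the left-hand side is at most $\sigma^2(1+\kappa\varepsilon/(2\tau))^2$ in case (i), and at most $(\sigma+\kappa\varepsilon/2)^2$ in case (ii).
Taking $\kappa=1/2$, we get $\nu_1\nu_2\leq1.025\,\delta^2\leq0.127\,\delta$.
So \eqref{eq:budget} improves to
\[
0.933\,\delta+\Theta_+^2\leq0.0894.
\]
As $\Theta_+^2\geq0.195\,\Theta-0.0096$, we conclude that
\begin{equation}
\label{eq:upper}
\delta\leq0.0959,\qquad\Theta\leq0.51-4.78\,\delta.
\end{equation}

Next we exclude case (i).
In this case $\sigma\geq\tau$, so \eqref{eq:upper} gives $\varepsilon\leq3\tau$ and $a_2^2\leq\sigma^2/\tau\leq3.01\,\sigma$.
Moreover,
\[
\frac{D_i^2}{a_i^2}\leq a_i^2+2(\varepsilon_i-\tau)+\frac{(\varepsilon_i-\tau)^2}{\tau}
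=a_i^2-\tau+\frac{\varepsilon_i^2}\tau\leq a_2^2-\tau+3\varepsilon.
\]
Lemma \ref{lem:xi} therefore applies with
\[
\lambda=\tfrac12-\tfrac34a_2^2-\tfrac7{12}(\varepsilon+a_2^2-\tau),\qquad
\beta=\tfrac18(a_2^2-\tau+3\varepsilon).
\]
By \eqref{eq:even}, and by \eqref{eq:product} with $\kappa=1/4$, we also have $\norm{m}=\norm{p}\norm{q}\leq\frac43(\sigma+\varepsilon/2)$.
Consequently,
\[
\Theta\geq\tfrac12+\tfrac56\tau-\tfrac{19}{12}a_2^2-2\sigma-\tfrac73\varepsilon
\geq0.518-6.77\,\sigma-\tfrac73\varepsilon\geq0.518-4.77\,\delta.
\]
This contradicts \eqref{eq:upper}.

We are left with case (ii), in which $c_1=c_2$.
Write $a=a_1=a_2$.
Then $\delta=S+2\tau-0.58\,a^2\geq S+1.42\,\tau$, and \eqref{eq:upper} yields
\[
S\leq0.064,\qquad\Theta\leq0.358-4.78\,S.
\]
Suppose that $a^2>S/20$.
Then Lemma \ref{lem:xi} applies with $\lambda=\frac12-\frac34\tau-\frac7{12}S$ and $\beta=\frac52S$, while $\norm{m}\leq\tau+S/6$ by \eqref{eq:even}.
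Hence
\[
\Theta\geq\tfrac12-\tfrac94\tau-\tfrac{35}6S\geq0.449-5.84\,S.
\]
The two bounds for $\Theta$ force $S>0.08$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:analytic}]
For real $\xi$ and $d\geq0$, we have $\xi^2-\frac32(\abs{\xi}-d)_+^2\leq3d^2$, the maximum being attained at $\abs{\xi}=3d$.
Also, $-2\Re z_3=-2p\cdot q\leq\frac12\abs{p-q}^2$.
Thus \eqref{eq:AZ} gives
\[
Z\leq1+\eta^2+R,\qquad
R=\abs{z_1}^2+\abs{z_2}^2+\abs{z_3}^2+\tfrac12\abs{p-q}^2+\tfrac{27}4m^2.
\]
Since $R\geq0$, it follows that
\begin{equation}
\label{eq:fine}
Z^{-1/2}\geq(1+\eta^2)^{-1/2}-\tfrac12R.
\end{equation}

We estimate $\av R$ using Lemma \ref{lem:coarse}.
Lemma \ref{lem:fourier} (1) gives $\nu_i\leq0.04$, so the eigenvalues of $M_i$ are at most $0.52$.
By the orthogonality of odd and even harmonics,
\begin{gather*}
\norm{z_1}^2+\norm{z_3}^2=\norm{\herm{x}{q}}^2\leq0.52\norm{q}^2,\\
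\norm{z_2}^2\leq\norm{\herm{p}{y}}^2\leq0.52\norm{p}^2.
\end{gather*}
By \eqref{eq:even}, $\norm{p}^2+\norm{q}^2\leq2a^2+S/3\leq0.434\,S$, and hence $\norm{m}\leq0.217\,S$.
Because $p(s)$ and $q(t)$ have the same mean $c=c_1=c_2$,
\[
\av\abs{p-q}^2=\norm{p-c}^2+\norm{q-c}^2\leq S/3.
\]
Using $S\leq0.064$, we obtain
\[
\av R\leq\left(0.52\cdot0.434+\tfrac16+\tfrac{27}4\cdot0.217^2\cdot0.064\right)S\leq0.42\,S.
\]
Together with \eqref{eq:fine} and Lemma \ref{lem:eta}, this gives
\[
\av Z^{-1/2}\geq G-0.274\,S\geq G(1-0.33\,S).
\]
On the other hand,
\[
\ell_1^2\ell_2^2=(1-a^2+D_1)(1-a^2+D_2)\geq1+S-a^2(2+S)\geq1+0.89\,S.
\]
Proposition \ref{prop:symmetrization} now shows that
\[
1\geq\left(\frac{E(K_1,K_2)}{2\pi^2G}\right)^2\geq(1+0.89\,S)(1-0.66\,S)\geq1+0.19\,S.
\]
Therefore $S=0$ and $a=0$.

By \eqref{eq:deficit}, $x=x^{(1)}$ and $y=y^{(1)}$.
These are great circles traversed once with unit speed.
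Since they are Legendrian, they span Lagrangian planes $V_1$ and $V_2$.
Now $p=q=0$, so $Z=1+\eta^2-\xi^2/2$, and
\[
G\geq\av Z^{-1/2}\geq\av(1+\eta^2)^{-1/2}\geq G
\]
by Proposition \ref{prop:symmetrization} and Lemma \ref{lem:eta}.
Hence $\xi=x\cdot y$ vanishes identically, which means that $V_2=V_1^\perp=iV_1$.
A unitary transformation taking $V_1$ to $\mathbb{R}^2$ takes the pair to the standard pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a non-split pair has cross energy at most $2\pi\varpi=2\pi^2G$.
By Proposition \ref{prop:aligned} and M\"obius invariance, we may assume that it is aligned.
By Proposition \ref{prop:analytic}, it is then a unitary image of the standard pair.
Conversely, the standard pair is non-split and has cross energy $2\pi\varpi$.
\end{proof}

\section{Links with more components}
\label{sec:links}

Let $\mathcal{L}=K_1\cup\dots\cup K_k$ be a smooth Legendrian link.
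Applying the regularization of \cite{MO} to $\mathcal{L}\times\mathcal{L}$ gives the energy
\[
E(\mathcal{L})=\sum_iE(K_i)+\sum_{i\neq j}E(K_i,K_j),
\]
where $E(K)$ is the energy of a Legendrian knot and the second sum is over ordered pairs.
We need two facts about $E(K)$: it is M\"obius invariant, and it is nonnegative and vanishes exactly for $\mathbb{R}$-circles \cite[\S4]{MO}.
The link is \emph{split} if some embedded sphere in its complement has components on both sides.

\begin{thm}
\label{thm:links}
Every non-split Legendrian link $\mathcal{L}$ with $k\geq2$ components satisfies $E(\mathcal{L})\geq4\pi\varpi$.
Equality holds if and only if $\mathcal{L}$ is a M\"obius image of the standard pair.
\end{thm}

Theorem \ref{thm:main} does not cover links such as the Borromean rings, in which any two components form a split pair.
For these we adapt the classical estimate of the Gauss linking integral.

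\begin{lem}
\label{lem:gauss}
Suppose that $\mathcal{L}$ is non-split, that $k\geq2$, and that all linking numbers between its components vanish.
Then $\sum_{j\neq i}E(K_i,K_j)\geq4\pi$ for each $i$.
\end{lem}

\begin{proof}
We may assume that $\mathcal{L}\subset\Heis$.
Let $\delta_r(z,u)=(rz,r^2u)$ be the dilation, and let $\mathbb{S}$ be the Kor\'anyi unit sphere.
Put $\mathcal{L}'=\mathcal{L}\setminus K_i$ and define
\[
g\colon K_i\times\mathcal{L}'\to\mathbb{S},\qquad g(p,q)=\delta_{1/\dK(p,q)}(p^{-1}q).
\]
If $g$ omitted a point $\omega$, the right translates $K_i\cdot\delta_r(\omega)$ would avoid $\mathcal{L}'$ for all $r>0$.
For large $r$ they lie outside a ball containing $\mathcal{L}'$, so $\mathcal{L}$ would be split.
Hence $g$ is surjective.

The difference $p^{-1}q-(q-p)$ is the vertical vector $(0,\frac12\Im(z\bar z'))$, which vanishes when $z=z'$.
So the straight homotopy from $p^{-1}q$ to $q-p$ avoids $0$, and the degree of $g$ on $K_i\times K_j$ is $\pm\lk(K_i,K_j)=0$.
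Every regular value of $g$ therefore has at least two preimages.

Away from its poles, $\mathbb{S}$ has the coordinates
\[
\varphi=\arg(z'-z),\qquad\psi=\arg\rho(p,q)\in(-\pi/2,\pi/2),
\]
and $d\mu=d\psi\,d\varphi/(4\pi(1+\cos\psi))$ is a probability measure on it.
Let $s$, $t$ be arc-length parameters, and write $dz/ds=e^{i(\varphi+\alpha)}$ and $dz'/dt=e^{i(\varphi+\beta)}$.
By \eqref{eq:rho} and the Legendrian condition,
\[
\partial_s\rho=-2\abs{z'-z}e^{i\alpha},\qquad\partial_t\rho=2\abs{z'-z}e^{-i\beta}.
\]
Also, $\partial_s\varphi=-\sin\alpha/\abs{z'-z}$ and $\partial_t\varphi=\sin\beta/\abs{z'-z}$.
Consequently,
\begin{align*}
\left|\frac{\partial(\psi,\varphi)}{\partial(s,t)}\right|
&=\frac2{\abs{\rho}}\,\abs{\sin(\alpha-\psi)\sin\beta+\sin(\beta+\psi)\sin\alpha}\\
&=\frac2{\abs{\rho}}\,\abs{\cos(\alpha-\beta-\psi)-\cos\psi\cos(\alpha+\beta)}
\leq\frac{2(1+\cos\psi)}{\abs{\rho}}.
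\end{align*}
By Sard's theorem and the area formula,
\[
2\leq\int_{\mathbb{S}}\#g^{-1}(\omega)\,d\mu(\omega)\leq\frac1{2\pi}\sum_{j\neq i}E(K_i,K_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
If some two components form a non-split pair, then $E(\mathcal{L})\geq4\pi\varpi$ by Theorem \ref{thm:main}.
Since all cross energies are positive, equality requires that $k=2$ and that $\mathcal{L}$ be a M\"obius image of the standard pair.
Such a link does attain equality, because its components are $\mathbb{R}$-circles.

Otherwise $k\geq3$ and all linking numbers vanish.
Lemma \ref{lem:gauss} then gives $E(\mathcal{L})\geq4\pi k\geq12\pi>4\pi\varpi$.
\end{proof}

\end{document}
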